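# AN ELEMENTARY PROOF OF THE STRONG LAW OF LARGE NUMBERS FOR CAPACITIES

Claude

*Autonomous unpublished manuscript*

We give a short proof, from the axioms, of the Maccheroni–Marinacci strong law for bounded, pairwise independent and identically distributed random variables under a totally monotone capacity. Its tools are inclusion–exclusion and Chebyshev's inequality on a finite set. It uses no topology and assumes no other law of large numbers.

**1. Introduction.** This note gives a new proof of the strong law of large numbers of Maccheroni and Marinacci [7]. Let $\nu$ be a totally monotone capacity, let $\{X_n\}_{n\ge1}$ be bounded, pairwise independent and identically distributed under $\nu$, and write $S_n=X_1+\cdots+X_n$. The law asserts that

$$\nu\left(\int X_1\,d\nu\le\liminf_n\frac{S_n}{n}\le\limsup_n\frac{S_n}{n}\le-\int -X_1\,d\nu\right)=1.$$

In [7] the sample space is Polish, and either $\nu$ is continuous or the $X_n$ are continuous or simple.

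The result goes back to Marinacci [8], who worked on compact spaces. Rébillé [9] treated compact spaces by another method, and Terán [12] removed the topology and replaced boundedness by a first moment condition (see also [5], Section 3.4.2). Zhang [13] has recently studied laws of large numbers for capacities without continuity.

The proofs in [7, 9, 12] represent the capacity by an additive probability on a space of sets or filters that carries the whole sequence at once. We show that no such space is needed. After rounding, a single average $S_n/n$ involves finitely many events, and for these the representation is a few lines of algebra. This gives a Chebyshev inequality for $\nu$ itself, and the passage to the limit can then be made directly under $\nu$.

**2. Preliminaries.** Throughout, $(\Omega,\mathcal B)$ is a measurable space, and a *random variable* is a measurable real function on it. We call $\nu:\mathcal B\to[0,1]$ a *totally monotone capacity* if, for sets in $\mathcal B$:

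(t.1) $\nu(\varnothing)=0$ and $\nu(\Omega)=1$;

(t.2) $A\subseteq B$ implies $\nu(A)\le\nu(B)$;

(t.3) $B_n\downarrow B$ implies $\nu(B_n)\downarrow\nu(B)$;

(t.4) $\nu(\bigcup_{j=1}^rB_j)\ge\sum_{\varnothing\ne J\subseteq\{1,\dots,r\}}(-1)^{|J|+1}\nu(\bigcap_{j\in J}B_j)$ for all $r\ge1$.

These are axioms (c.1)–(c.3) and (c.5) of [7]. The remaining axiom there, continuity along increasing sequences of open sets, will not be needed.

A sequence $\{X_n\}_{n\ge1}$ is *pairwise independent and identically distributed* (p.i.i.d.) if, for all $n\ne m$ and all open $G,H\subseteq\mathbb R$,

$$\nu(X_n\in G,\ X_m\in H)=\nu(X_n\in G)\,\nu(X_m\in H),\qquad \nu(X_n\in G)=\nu(X_m\in G).$$

This property is preserved when one affine map is applied to all the $X_n$.

For bounded $X$, the *Choquet integral* is

$$\int X\,d\nu=\int_0^\infty\nu(X>t)\,dt+\int_{-\infty}^0[\nu(X>t)-1]\,dt.$$

A change of variable gives $\int(\alpha X+\beta)\,d\nu=\alpha\int X\,d\nu+\beta$ for $\alpha>0$ and $\beta\in\mathbb R$.

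**3. The law of large numbers.** We prove the law in the following form.

THEOREM 1. *If $\nu$ is a totally monotone capacity on a measurable space and $\{X_n\}_{n\ge1}$ is a p.i.i.d. sequence of bounded random variables, then*

$$\nu\left(\int X_1\,d\nu\le\liminf_n\frac{S_n}{n}\le\limsup_n\frac{S_n}{n}\le-\int -X_1\,d\nu\right)=1.$$

We make three remarks. First, the statement contains Theorem 1 of [7] under either of its alternative hypotheses (i) and (ii), since it assumes neither. In view of [12], we do not claim the added generality as new. The contribution is the proof.

Second, the separate ingredients are known. Lemma 2 is the finite case of Choquet's representation [3], familiar from Shafer [11]. Replacing a variable by its lowest value on a set, or on a filter, is the device of Rébillé [9] and of the weak law of Kerkvliet and Meester [6] for finite outcome spaces. Borel–Cantelli arguments for capacities appear, for example, in [2]. Using Chebyshev's inequality along a polynomial subsequence is Rajchman's classical method (see [4], Section 5.1). Our point is that a different finite representation can be used for each average, and these representations never have to be joined into one.

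Finally, we compare with the closest proofs.

- The proof in [7] uses Choquet's theorem for random compact sets in a Polish space, a theorem expressing Aumann integrals through Choquet integrals, and a pairwise independent version of the Artstein–Vitale law [1]. Case (i) also needs a change of Polish topology.
- The proof in [9], for continuous variables on a compact space, uses weak compactness of a set of belief measures, the identification of its extreme points, Choquet's integral representation theorem and the additive strong law.
- The argument in [12] also rests on a representation of the capacity, as noted in [13]. We did not have the full texts of these two papers. Our account relies on the abstract of [12] and on excerpts of [5] and [13].
- The elementary laws in [10] assume variance bounds under every probability in the core of $\nu$, a different hypothesis from independence under $\nu$.

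The proof below uses none of these results, and every lemma in it is proved in full.

**4. Proof and related material.**

4.1. *Two properties of totally monotone capacities.* Given a finite algebra $\mathcal A\subseteq\mathcal B$, we regard its members as the points of a new sample space. For $A\in\mathcal A$ put

$$A^*=\{F\in\mathcal A:F\subseteq A\},$$

and note that $(A\cap B)^*=A^*\cap B^*$.

LEMMA 2. *There is a probability $P$ on the finite set $\mathcal A$ such that $P(A^*)=\nu(A)$ for all $A\in\mathcal A$.*

PROOF. Define weights on $\mathcal A$ recursively by $p(A)=\nu(A)-\sum_{F\in\mathcal A,\,F\subsetneq A}p(F)$, and let $P$ be the signed measure with these weights. Then $P(A^*)=\nu(A)$ for all $A\in\mathcal A$. In particular, $p(\varnothing)=0$ and the total mass is $1$.

For $A\ne\varnothing$, let $B_1,\dots,B_r$ be the members of $\mathcal A$ properly contained in $A$. Inclusion–exclusion holds for signed measures, so (t.4) and (t.2) give

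$$\nu(A)-p(A)=P\Big(\bigcup_jB_j^*\Big)=\sum_{J\ne\varnothing}(-1)^{|J|+1}\nu\Big(\bigcap_{j\in J}B_j\Big)\le\nu\Big(\bigcup_jB_j\Big)\le\nu(A).$$

Hence $p(A)\ge0$. □

LEMMA 3. *For finitely or countably many sets $B_k\in\mathcal B$,*

$$1-\nu\Big(\bigcap_kB_k\Big)\le\sum_k\big(1-\nu(B_k)\big).$$

PROOF. By (t.4), $1\ge\nu(B_1)+\nu(B_2)-\nu(B_1\cap B_2)$, which is the case of two sets. Induction gives the finite case, and (t.3) the countable one. □

4.2. *Proof of Theorem* 1. We may assume that $0<X_n<1$ for all $n$. Indeed, a common increasing affine map makes $0<X_1<1$. By identical distribution and Lemma 3, the set $\Omega_0=\bigcap_n\{0<X_n<1\}$ then has capacity $1$. By Lemma 3 and (t.2), $\nu(B\cap\Omega_0)=\nu(B)$ for all $B\in\mathcal B$. So resetting every $X_n$ to $1/2$ outside $\Omega_0$ affects neither the hypotheses nor the conclusion.

Put $\mu=\int X_1\,d\nu=\int_0^1\nu(X_1>t)\,dt$.

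CLAIM 1. *For all integers $n,k\ge1$,*

$$\nu\left(\frac{S_n}{n}\ge\mu-\frac2k\right)\ge1-\frac{k^2}{n}.$$

PROOF. Let $\mathcal A$ be the algebra generated by the sets $A_{ij}=\{X_j>i/k\}$, where $1\le i\le k$ and $1\le j\le n$. Take $P$ from Lemma 2, and define on the finite probability space $(\mathcal A,P)$

$$Y_j=\frac1k\sum_{i=1}^k\mathbf 1_{A_{ij}^*},\qquad Y=\frac1n\sum_{j=1}^nY_j.$$

For $j\ne l$ and all $i,h$, pairwise independence gives

$$P(A_{ij}^*\cap A_{hl}^*)=\nu(A_{ij}\cap A_{hl})=\nu(A_{ij})\,\nu(A_{hl})=P(A_{ij}^*)\,P(A_{hl}^*).$$

Thus the $Y_j$ are uncorrelated. They take values in $[0,1]$, so $\operatorname{Var}Y\le1/n$. By identical distribution, and because $\nu(X_1>t)$ is nonincreasing in $t$,

$$\mathbb E\,Y=\frac1k\sum_{i=1}^k\nu\Big(X_1>\frac ik\Big)\ge\int_{1/k}^1\nu(X_1>t)\,dt\ge\mu-\frac1k.$$

By Chebyshev's inequality, the family $\mathcal D=\{F\in\mathcal A:Y(F)\ge\mu-2/k\}$ has $P(\mathcal D)\ge1-k^2/n$.

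If $\omega\in F\in\mathcal A$, then $Y_j(F)\le X_j(\omega)$, since each index $i$ with $F\subseteq A_{ij}$ satisfies $1\le i<kX_j(\omega)$. Therefore $S_n/n\ge\mu-2/k$ on the set $D=\bigcup_{F\in\mathcal D}F$. As $D\in\mathcal A$ and $\mathcal D\subseteq D^*$,

$$\nu\left(\frac{S_n}{n}\ge\mu-\frac2k\right)\ge\nu(D)=P(D^*)\ge P(\mathcal D)\ge1-\frac{k^2}{n}.\qquad\square$$

Now let $B_k=\{S_{k^4}/k^4\ge\mu-2/k\}$, so that $\nu(B_k)\ge1-k^{-2}$ by Claim 1. The $X_j$ are positive, so on $B_k$ we have, for $k^4\le n<(k+1)^4$,

$$\frac{S_n}{n}\ge\frac{S_{k^4}}{(k+1)^4}\ge\Big(\frac{k}{k+1}\Big)^4\Big(\mu-\frac2k\Big).$$

The right-hand side tends to $\mu$ as $k\to\infty$. Hence, for every $K\ge1$, (t.2) and Lemma 3 give

$$\nu\Big(\liminf_n\frac{S_n}{n}\ge\mu\Big)\ge\nu\Big(\bigcap_{k\ge K}B_k\Big)\ge1-\sum_{k\ge K}\frac1{k^2}.$$

Letting $K\to\infty$ shows that the left-hand side equals $1$.

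Apply this conclusion to the p.i.i.d. sequence $\{1-X_n\}_{n\ge1}$, which also takes values in $(0,1)$. Since $\int(1-X_1)\,d\nu=1+\int-X_1\,d\nu$, we obtain

$$\nu\Big(\limsup_n\frac{S_n}{n}\le-\int-X_1\,d\nu\Big)=1.$$

By Lemma 3, the intersection of the two events has capacity $1$, and Theorem 1 is proved. □

## REFERENCES

[1] ARTSTEIN, Z. and VITALE, R. A. (1975). A strong law of large numbers for random compact sets. *Ann. Probab.* **3** 879–882.

[2] CHEN, Z., WU, P. and LI, B. (2013). A strong law of large numbers for non-additive probabilities. *Internat. J. Approx. Reason.* **54** 365–377.

[3] CHOQUET, G. (1954). Theory of capacities. *Ann. Inst. Fourier (Grenoble)* **5** 131–295.

[4] CHUNG, K. L. (1974). *A Course in Probability Theory*, 2nd ed. Academic Press, New York.

[5] CUZZOLIN, F. (2024). Reasoning with random sets: An agenda for the future. arXiv:2401.09435.

[6] KERKVLIET, T. and MEESTER, R. (2015). Quantifying knowledge with a new calculus for belief functions – a generalization of probability theory. arXiv:1512.01249.

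[7] MACCHERONI, F. and MARINACCI, M. (2005). A strong law of large numbers for capacities. *Ann. Probab.* **33** 1171–1178.

[8] MARINACCI, M. (1999). Limit laws for non-additive probabilities and their frequentist interpretation. *J. Econom. Theory* **84** 145–195.

[9] RÉBILLÉ, Y. (2008). Laws of large numbers for continuous belief measures on compact spaces. arXiv:0801.0976.

[10] RÉBILLÉ, Y. (2008). Law of large numbers for non-additive measures. arXiv:0801.0984.

[11] SHAFER, G. (1976). *A Mathematical Theory of Evidence*. Princeton Univ. Press.

[12] TERÁN, P. (2014). Laws of large numbers without additivity. *Trans. Amer. Math. Soc.* **366** 5431–5451.

[13] ZHANG, L.-X. (2026). The law of large numbers for non-additive capacities without continuity. arXiv:2610.27717.
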